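# A short proof of the Fredholm alternative for zero order kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang-Lara and Saldaña proved a Fredholm alternative in log-Hölder spaces for Dirichlet problems whose kernel is comparable to $|y|^{-N}$. We give a short proof from one barrier and one maximum principle estimate. It needs no iteration of regularity estimates and no theory of weak or viscosity solutions. It also gives the gain of a full logarithm that they conjectured.

## 1. Introduction

### Setting

Let $N\ge1$ and let $\Omega\subset\mathbb R^N$ be bounded and open. Put
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad d(x,y)=\min\{d(x),d(y)\},\qquad \ell(t)=\frac1{|\ln\min\{t,1/10\}|}.$$
We consider
$$Lu(x)=\int_{B_1}\big(u(x)-u(x+y)\big)\frac{K(y)}{|y|^N}\,dy$$
under the following assumptions.

- **(K1)** $K$ is measurable and $0<\lambda\le K\le\Lambda$ on $B_1$.
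- **(K2)** $K$ is differentiable on $B_1\setminus\{0\}$, with $|DK(y)|\le\Lambda/|y|$.
- **(D)** There is $\theta>0$ such that $|B_s(z)\setminus\Omega|\ge\theta s^N$ for all $z\in\partial\Omega$ and $0<s\le1$.

The kernel need not be even. In [CS], $\Omega$ is assumed to be Lipschitz and to satisfy a uniform exterior ball condition. Either assumption alone implies (D).

For $\alpha\in(0,1)$ and $\beta\in(0,1]$, set
$$\|u\|_{\mathcal X^\alpha}=\sup_{x\ne y\in\mathbb R^N}\frac{|u(x)-u(y)|}{\ell^\alpha(|x-y|)}+\sup_{x\neq y\in\Omega}\ell^{1+\alpha}(d(x,y))\frac{|u(x)-u(y)|}{\ell^{1+\alpha}(|x-y|)},$$
$$\|f\|_{\mathcal Y^\beta}=\sup_\Omega|f|+\sup_{x\ne y\in\Omega}\ell^{1+\beta}(d(x,y))\frac{|f(x)-f(y)|}{\ell^\beta(|x-y|)}.$$
The Banach space $\mathcal X^\alpha$ consists of the functions on $\mathbb R^N$ that vanish outside $\Omega$ and have finite norm. The Banach space $\mathcal Y^\beta$ consists of the functions on $\Omega$ with finite norm. The spaces of [CS] are $\mathcal X^\alpha$ and $\mathcal Y:=\mathcal Y^1$.

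A *classical solution* of $Lu=f$ is a function $u\in C(\mathbb R^N)$, vanishing outside $\Omega$, such that the integral $Lu(x)$ converges absolutely and equals $f(x)$ at every $x\in\Omega$. For $u\in\mathcal X^\alpha$ the convergence is automatic, because $\int_0^1\ell^{1+\alpha}(s)\,ds/s<\infty$.

The main theorem of [CS] is the following, with (D) in place of their assumptions on $\Omega$.

**Theorem 1.** *Assume (K1), (K2) and (D). There is $\alpha=\alpha(N,\lambda,\Lambda,\Omega)\in(0,1)$ such that, for every compact linear operator $T:\mathcal X^\alpha\to\mathcal Y$, exactly one of the following holds.*

1. *For every $f\in\mathcal Y$ there is a unique classical solution $u\in\mathcal X^\alpha$ of $(L+T)u=f$, and $\|u\|_{\mathcal X^\alpha}\le C\|f\|_{\mathcal Y}$ with $C$ independent of $f$.*
2. *There is a nonzero classical solution $u\in\mathcal X^\alpha$ of $(L+T)u=0$.*

*For $T=0$ the first alternative holds, with $C=C(N,\lambda,\Lambda,\Omega)$.*

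In general $C$ must also depend on $T$; see the remark in Section 3. We deduce Theorem 1 from a sharper statement. Write $\delta_hu(x)=u(x+h)-u(x)$.

**Theorem 2.** *Assume (K1), (K2) and (D). There are $\alpha\in(0,\frac12]$ and $C$, depending only on $N,\lambda,\Lambda,\Omega$, with the following property. For $\beta\in(0,1]$ and $f\in\mathcal Y^\beta$, the equation $Lu=f$ has a unique classical solution, and for all $x\in\Omega$ and $h\neq0$,*
$$|\delta_hu(x)|\le C\|f\|_{\mathcal Y^\beta}\min\Big\{\ell^\alpha(|h|),\ \Big(\frac{\ell(|h|)}{\ell(d(x))}\Big)^{1+\beta}\Big\}.\tag{1}$$

### Previous work

The only proof of the full theorem that I know is the original one in [CS]. It has four parts:

- A growth lemma and an oscillation iteration, following Kassmann and Mimica [KM], gain a small power of $\ell$.
- A bootstrap with cut-offs, second differences and an extrapolation lemma repeats this gain until the exponent exceeds $1$.
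- A barrier in the style of Chen and Weth [CW] and a gluing lemma give regularity up to the boundary.
- Existence follows by mollifying the kernel and the data and applying the variational existence and smoothness theory of Feulefack and Jarohs [FJ].

Later papers treat related questions. Jarohs, Kassmann and Weth [JKW] prove continuity of solutions for general weakly singular kernels. Hu and Zhao [HZ] obtain regularity estimates by Littlewood–Paley methods. For the logarithmic Laplacian, the optimal boundary rate $\ell^{1/2}(d)$ is proved in [HLS] and refined by Sen [S].

The closest in method is the work of Biswas, Roy, Sen and Sharma [BRSS]. They prove interior Hölder estimates for the logarithmic Laplacian with Hölder data, with an extra gain of a small power of $\ell$. They use [KM], viscosity solutions, doubling of variables and an iteration on the exponent. Their theorems do not cover data in $\mathcal Y$.

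### What is new

The main contribution is the proof, which is contained in Sections 2 and 3. Lemma 5 gains a full factor $\ell$ in one step, and so replaces both the growth lemma and the bootstrap. It applies to truncated kernels, for which existence is a Neumann series. The only result quoted beyond elementary real analysis is the Riesz–Schauder theorem.

The proof also gives more than [CS]:

- For $f\in\mathcal Y$ the interior exponent is $2$ rather than $1+\alpha$.
- For $\beta<1$, (1) proves for $L$ the estimate conjectured in the introduction and first open problem of [CS].
- Condition (D) suffices for the domain.

Section 4 recovers the two applications in [CS]. Section 5, which is not needed for Theorems 1 and 2, removes the regularity assumption on the kernel. It was conjectured in [CS] that this assumption could be weakened.

**Theorem 3.** *If $\Omega$ is a bounded Lipschitz open set, Theorems 1 and 2 hold without (K2).*

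Several ingredients have precedents. Barriers of the form $\ell^\alpha(d)$ come from [CW], and an exponential barrier is used in [CS]. Splitting the kernel at a small radius to produce a large zeroth order term is the "$\delta$-decomposition" of [FJW, FJ]. Its probabilistic counterpart is used to couple Lévy processes [SW]. Felmer and Topp [FT] use barriers and translates for integrable approximations of the fractional Laplacian. Moving a difference onto the kernel also occurs in [CS] and, at a penalized maximum, in [BRSS].

## 2. Two lemmas

Constants $c,C>0$ depend only on $N,\lambda,\Lambda,\Omega$. We write $\sigma=|\partial B_1|$, and $\|\cdot\|_\infty$ is the pointwise supremum.

The function $\ell$ is nondecreasing and less than $1/2$, and $\ell(t)/t$ is nonincreasing. Together with the definition, this gives
$$\ell(at)\le a\,\ell(t),\qquad \ell(t)\le a\,\ell(t^a)\qquad(t>0,\ a\ge1).\tag{2}$$
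For $0<\varepsilon\le1/2$, define
$$k_\varepsilon(y)=\frac{K(y)}{|y|^N}\mathbf 1_{\{\varepsilon<|y|<1\}},\qquad m_\varepsilon=\int k_\varepsilon,\qquad L_\varepsilon u(x)=\int\big(u(x)-u(x+y)\big)k_\varepsilon(y)\,dy.$$
The operator $L_\varepsilon$ acts on all locally bounded Borel functions and commutes with $\delta_h$.

**Lemma 4 (barrier).** *Assume (K1) and (D). There is $\alpha=\alpha(N,\lambda,\Lambda,\Omega)\in(0,\frac12]$ such that, for every $\varepsilon\in(0,\frac12]$, some Borel function $\Phi$ satisfies*
$$0\le\Phi\le C\,\mathbf 1_\Omega\,\ell^\alpha(d+\varepsilon)\ \text{ in }\mathbb R^N,\qquad L_\varepsilon\Phi\ge1\ \text{ in }\Omega.$$

*Proof.* Translate so that $\Omega\subset\{x_1>0\}$. Fix $x\in\Omega$ and put $t=d(x)+\varepsilon$. We combine three estimates.

*(a) An exponential supersolution.* For a large constant $a$,
$$\int(e^{ay_1}-1)k_\varepsilon(y)\,dy\ge\lambda(e^{a/2}-1)\,\big|B_1\cap\{y_1>\tfrac12\}\big|-a\Lambda\sigma\ge1.$$
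Let $E(z)=A-e^{az_1}$, with the constant $A$ chosen so that $1\le E\le A$ on $\Omega+B_1$. Then $L_\varepsilon E(x)\ge1$.

*(b) The mass outside $\Omega$.* Let $\kappa=\int\mathbf 1_{\Omega^c}(x+y)k_\varepsilon(y)\,dy$. If $s\ge2t$, then $B_s(x)$ contains a ball of radius $s/2$ centred on $\partial\Omega$. So by (D), for a large constant $C_0\geq2$,
$$V(s):=\big|\{y:\varepsilon<|y|<s,\ x+y\notin\Omega\}\big|\ge\theta(s/2)^N-|B_1|\varepsilon^N\ge cs^N\qquad(C_0t\le s\le1).$$
Since $|y|^{-N}\ge N\int_{|y|}^1s^{-N-1}ds$, we get
$$\kappa\ge\lambda N\int_0^1\frac{V(s)}{s^{N+1}}\,ds\ge c\ln_+\frac1{C_0t}.$$
Hence $1+\kappa\ge c_0/\ell(t)$ for a constant $c_0>0$.

*(c) Small powers of $\ell$ vary slowly.* Let $q(s)=\ell(t+s)/\ell(t)\ge1$. By (2), $q(s)\le1+s/t$. For $t<s<1$ we also have $q(s)\le2/(\ell(t)\ln(1/s))$. Splitting the integral at $s=\min\{t,1\}$ gives
$$\int_0^1\big(\sqrt{q(s)}-1\big)\frac{ds}s\le\frac12+2\sqrt{\frac{2\ln_+(1/t)}{\ell(t)}}\le\frac4{\ell(t)}.$$
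For $0<\alpha\le\frac12$, concavity gives $q^\alpha-1\le2\alpha(\sqrt q-1)$. Therefore
$$\int\big(q^\alpha(|y|)-1\big)k_\varepsilon(y)\,dy\le\frac{8\alpha\Lambda\sigma}{\ell(t)}.$$

Now put $\Psi=\mathbf 1_\Omega\,E\,\ell^\alpha(d+\varepsilon)$. For $|y|<1$,
$$\frac{\Psi(x+y)}{\ell^\alpha(t)}\le E(x+y)-\mathbf 1_{\Omega^c}(x+y)+A\big(q^\alpha(|y|)-1\big).$$
Indeed, if $x+y\in\Omega$, this follows from $d(x+y)+\varepsilon\le t+|y|$ and $E\le A$. Otherwise it follows from $E\ge1$. Since $\Psi(x)=\ell^\alpha(t)E(x)$, estimates (a)–(c) give
$$L_\varepsilon\Psi(x)\ge\ell^\alpha(t)\Big(1+\kappa-\frac{8\alpha A\Lambda\sigma}{\ell(t)}\Big)\ge\ell^{\alpha-1}(t)\,(c_0-8\alpha A\Lambda\sigma).$$
Choose $\alpha\in(0,\frac12]$ with $8\alpha A\Lambda\sigma\le c_0/2$, and take $\Phi=2\Psi/c_0$. ∎

The second lemma rests on one observation. For $r=|h|^{2/3}$, the kernel $k_r$ has mass of order $1/\ell(|h|)$, yet it barely changes in $L^1$ when shifted by $h$.

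**Lemma 5 (gain of one logarithm).** *Assume (K1) and (K2). Let $0<\varepsilon\le|h|\le1/10$ and $\rho=|h|^{1/3}$. For every bounded Borel function $u$ on $\mathbb R^N$ and every $x\in\mathbb R^N$,*
$$|\delta_hu(x)|\le C\,\ell(|h|)\Big(\sup_{B_\rho(x)}|\delta_hL_\varepsilon u|+\rho\|u\|_\infty\Big).$$

*Proof.* We first check that
$$\int|k_r(y-h)-k_r(y)|\,dy\le C|h|/r\qquad\text{if }2|h|\le r\le\tfrac12.\tag{3}$$
If the segment $[y-h,y]$ lies in $\{r<|\cdot|<1\}$, the mean value theorem bounds the integrand by $C|h||y|^{-N-1}$. These points contribute at most $C|h|/r$. The points $y$ whose segment meets $\partial B_s$, where $s=r$ or $s=1$, have measure at most $C|h|s^{N-1}$, and there the integrand is at most $Cs^{-N}$. Elsewhere it vanishes. This proves (3).

Take $r=\rho^2$, so that $|h|/r=r/\rho=\rho<\frac12$ and $\varepsilon<r$. Let $w=\delta_hu$. After multiplying $u$ by a constant, we may assume that $\|u\|_\infty=1$ and $w(x)>0$. Splitting $k_\varepsilon=k_r+(k_\varepsilon-k_r)$ gives, for every $z$,
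$$m_rw(z)=\delta_hL_\varepsilon u(z)+\int w(z+y)k_r(y)\,dy+\int\big(w(z+y)-w(z)\big)(k_\varepsilon-k_r)(y)\,dy.\tag{4}$$

The first integral equals $\int u(z+y)\big(k_r(y-h)-k_r(y)\big)dy$. By (3), it is at most $C\rho$.

For the second integral, set
$$v(z)=w(z)-2|z-x|/\rho,\qquad S=\sup_{\mathbb R^N} v\ge w(x)>0.$$
Then $w(z+y)-w(z)\le S-v(z)+2|y|/\rho$. The kernel $k_\varepsilon-k_r$ is nonnegative and vanishes for $|y|>r$. So the second integral is at most $m_\varepsilon(S-v(z))+2\Lambda\sigma r/\rho$.

Since $v\le w$, we have shown that
$$m_rv(z)\le\delta_hL_\varepsilon u(z)+C\rho+m_\varepsilon\big(S-v(z)\big).$$
Because $v\le0$ outside $B_\rho(x)$, there are $z_n\in B_\rho(x)$ with $v(z_n)\to S$. Passing to the limit gives
$$m_rw(x)\le m_rS\le\sup_{B_\rho(x)}|\delta_hL_\varepsilon u|+C\rho.$$
Finally, $m_r\ge\lambda\sigma\ln(1/r)=2\lambda\sigma/(3\ell(|h|))$. ∎

## 3. Proofs of Theorems 1 and 2

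### Proof of Theorem 2

We may assume that $\|f\|_{\mathcal Y^\beta}\le1$. Extend $f$ by zero, and take $\alpha$ and $\Phi$ from Lemma 4.

**Step 1: the truncated problem.** Define the positivity preserving operator
$$Pv(x)=\frac{\mathbf 1_\Omega(x)}{m_\varepsilon}\int v(x+y)k_\varepsilon(y)\,dy.$$
In $\Omega$ we have $L_\varepsilon=m_\varepsilon(I-P)$, so Lemma 4 gives $|f|/m_\varepsilon\le\Phi-P\Phi$ on $\mathbb R^N$. Apply $P^n$ and sum over $n$. The right side telescopes, so the series
$$u_\varepsilon=\frac1{m_\varepsilon}\sum_{n\ge0}P^nf$$
converges absolutely at every point, with partial sums bounded by $\Phi$. By dominated convergence, $u_\varepsilon-Pu_\varepsilon=f/m_\varepsilon$. Thus
$$L_\varepsilon u_\varepsilon=f\ \text{ in }\Omega,\qquad |u_\varepsilon|\le C\,\mathbf 1_\Omega\,\ell^\alpha(d+\varepsilon)\le C.\tag{5}$$

**Step 2: $u_\varepsilon$ satisfies (1) whenever $|h|\ge\varepsilon$.** Let $x\in\Omega$.

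Suppose first that $\ell(d(x))\le12\,\ell(|h|)$. By (5) and (2),
$$|\delta_hu_\varepsilon(x)|\le C\ell^\alpha(d(x)+2|h|)\le C\ell^\alpha(|h|).$$
This gives (1), since the second entry of the minimum is at least $12^{-2}$.

Suppose now that $\ell(d(x))>12\,\ell(|h|)$. Then $|h|<1/10$. With $\rho=|h|^{1/3}$, (2) gives $\ell(4\rho)\le12\,\ell(|h|)$, so $d(x)>4\rho$. For $z\in B_\rho(x)$, both $z$ and $z+h$ therefore lie in $\Omega$, and $d(z,z+h)\ge d(x)/2$. Hence
$$|\delta_hL_\varepsilon u_\varepsilon(z)|=|\delta_hf(z)|\le4\mu,\qquad\text{where }\mu=\min\Big\{1,\frac{\ell^\beta(|h|)}{\ell^{1+\beta}(d(x))}\Big\}.$$
Also $\rho\le C\ell(|h|)\le C\mu$. Lemma 5 gives $|\delta_hu_\varepsilon(x)|\le C\ell(|h|)\mu$, which implies (1).

**Step 3: the limit.** By a diagonal argument, choose $\varepsilon_n\to0$ such that $u_{\varepsilon_n}$ converges at every point of $\mathbb Q^N$. By Step 2,
$$\limsup_{n}|u_{\varepsilon_n}(x)-u_{\varepsilon_n}(y)|\le C\ell^\alpha(|x-y|)\qquad\text{for all }x\ne y\text{ in }\mathbb R^N.$$
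So the sequence is Cauchy at every point. Its limit $u$ vanishes outside $\Omega$ and satisfies (1). In particular, $u$ is continuous.

Fix $x\in\Omega$. The integral $L_\varepsilon u_\varepsilon(x)$ involves only increments with $|y|>\varepsilon$, and Step 2 controls all of these:
$$|u_\varepsilon(x)-u_\varepsilon(x+y)|\,k_\varepsilon(y)\le\frac{C}{\ell^{1+\beta}(d(x))}\,\frac{\ell^{1+\beta}(|y|)}{|y|^N}\,\mathbf 1_{B_1}(y).$$
The right side is integrable and independent of $\varepsilon$. By dominated convergence, $Lu(x)$ converges absolutely and equals $f(x)$.

**Step 4: uniqueness.** Let $u$ be a classical solution of $Lu=0$, and suppose that $M=\max u>0$. If $u(x)=M$, then $x\in\Omega$ and the integrand of $Lu(x)$ is nonnegative. So $u=M$ on $B_1(x)$. The set $\{u=M\}$ is therefore nonempty, open and compact, which is impossible. The same argument applies to $-u$, so $u=0$. ∎

### Proof of Theorem 1

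Apply Theorem 2 with $\beta=1$. Since $\min\{1,s^2\}\le s^{1+\alpha}$ for $s>0$, estimate (1) shows that the solution operator $G:\mathcal Y\to\mathcal X^\alpha$ has norm at most $C(N,\lambda,\Lambda,\Omega)$. It is linear by uniqueness. This settles the case $T=0$.

For $u\in\mathcal X^\alpha$ and $f\in\mathcal Y$, uniqueness also gives
$$(L+T)u=f\iff u=G(f-Tu)\iff(I+GT)u=Gf.$$
The Riesz–Schauder theorem says that if $Q$ is a compact operator on a Banach space, then $I+Q$ has either a bounded inverse or a nonzero kernel. For $Q=GT$, these are the two mutually exclusive alternatives of the theorem. ∎

**Remark.** In [CS] the constant in the first alternative is written $C(N,\lambda,\Lambda,\Omega)$. It is obtained there from the inverse mapping theorem, and dependence on $T$ cannot be avoided. To see this, let $u_0=G1$ and choose $x_0$ with $u_0(x_0)\ne0$. For $\eta>0$, let $Tu$ be the constant function $-(1-\eta)u(x_0)/u_0(x_0)$. Then $L+T$ is injective, but $(L+T)u_0=\eta$ is arbitrarily small.

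## 4. The two model operators

The logarithmic Laplacian and the logarithmic Schrödinger operator are
$$L_\Delta u(x)=c_N\int_{\mathbb R^N}\frac{u(x)\mathbf 1_{B_1}(y)-u(x+y)}{|y|^N}\,dy+\rho_Nu(x),$$
$$(I-\Delta)^{\log}u(x)=\int_{\mathbb R^N}\frac{u(x)-u(x+y)}{|y|^N}\,\omega(|y|)\,dy.$$
Here $c_N>0$ and $\rho_N$ are constants, and $\omega(r)$ is a positive multiple of $r^{N/2}\mathsf K_{N/2}(r)$, where $\mathsf K_\nu$ is the modified Bessel function. We use only the standard facts that $\omega$ is positive and Lipschitz on $[0,\infty)$, smooth on $(0,\infty)$, and exponentially decaying.

**Corollary 6** ([CS, Theorems 1.1 and 1.2]). *Assume (D). For some $\alpha=\alpha(N,\Omega)\in(0,1)$, the dichotomy of Theorem 1 holds with $L_\Delta$ in place of $L+T$. For $(I-\Delta)^{\log}$, the first alternative always holds. In both cases $C=C(N,\Omega)$.*

*Proof.* Take $K\equiv1$. Each operator is a positive multiple of $L+T$, where $Tu=bu-J*u$:

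- For $L_\Delta$, take $J=|y|^{-N}\mathbf 1_{B_1^c}$ and $b=\rho_N/c_N$.
- For $(I-\Delta)^{\log}$, take $J=\big(\omega(|y|)/\omega(0)-\mathbf 1_{B_1}\big)|y|^{-N}$ and $b=\int J$.

In both cases $|J|\le C|y|^{1-N}$ and $|DJ|\le C|y|^{-N}$ for $|y|\ne0,1$. Let $R=\operatorname{diam}\Omega$ and $0<|h|\le1/10$. Use the bound on $J$ within distance $2|h|$ of $\{0\}\cup\partial B_1$, and the mean value theorem elsewhere. This gives
$$\int_{B_R}|J(y+h)-J(y)|\,dy\le C|h|\ln(1/|h|)\le C\ell(|h|).$$
Together with $J\in L^1(B_R)$, it follows that $\|J*u\|_{\mathcal Y}\le C\|u\|_\infty$ for $u\in\mathcal X^\alpha$.

For $x,y\in\Omega$, a weighted geometric mean of the trivial bound and the $\mathcal X^\alpha$ bound gives
$$|u(x)-u(y)|\le(2\|u\|_\infty)^{\frac\alpha{1+\alpha}}\|u\|_{\mathcal X^\alpha}^{\frac1{1+\alpha}}\,\frac{\ell(|x-y|)}{\ell(d(x,y))}.$$
Since also $\|u\|_\infty\le\|u\|_{\mathcal X^\alpha}$, we obtain
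$$\|Tu\|_{\mathcal Y}\le C\|u\|_\infty^{\frac\alpha{1+\alpha}}\|u\|_{\mathcal X^\alpha}^{\frac1{1+\alpha}}.$$
By Arzelà–Ascoli, a bounded sequence in $\mathcal X^\alpha$ has a uniformly Cauchy subsequence. Its image under $T$ is then Cauchy in $\mathcal Y$. So $T$ is compact and Theorem 1 applies.

Finally, a nonzero $u\in\mathcal X^\alpha$ attains a positive maximum or a negative minimum in $\Omega$. At that point $(I-\Delta)^{\log}u\neq0$, because $\omega>0$. This excludes the second alternative for $(I-\Delta)^{\log}$. ∎

## 5. Complement: measurable kernels

*Proof of Theorem 3.* Assumption (K2) was used only in Step 2, through Lemma 5. It suffices to prove that the functions in (5) satisfy
$$|\delta_hu_\varepsilon|\le C\ell^{1+\beta}(|h|)\,W\quad\text{for }|h|\ge\varepsilon,\qquad\text{where }W=\ell^{-1-\beta}(d)\ge1\text{ on }\mathbb R^N\setminus\partial\Omega.\tag{6}$$
Indeed, if $d(x)\le|h|$, then (5) gives $|\delta_hu_\varepsilon(x)|\le C\ell^\alpha(|h|)$. If $d(x)>|h|$, then (5) bounds this increment by $C\ell^\alpha(d(x))$, and (6) bounds it by $C\ell^\alpha(|h|)/\ell^\alpha(d(x))$. The geometric mean of these bounds is $C\ell^{\alpha/2}(|h|)$. So Step 2 holds with $\alpha/2$ in place of $\alpha$, and the rest of Section 3 is unchanged.

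To prove (6), we repeat the proof of Lemma 5 with the weight $W$ in place of the penalty $2|z-x|/\rho$. We need the estimate
$$\int_{B_1}\big(W(z+y)-W(z)\big)_+\frac{dy}{|y|^N}\le C_1\frac{W(z)}{\ell(d(z))}\qquad(z\in\Omega).\tag{7}$$
Put $t=\min\{d(z),1/10\}$ and split the integral into three parts.

- Where $|y|<t/2$, (2) gives $W(z+y)\le(1-|y|/t)^{-2}W(z)$. This part is at most $CW(z)$.
- Where $|y|\ge t/2$ and $d(z+y)\ge t^{2N}$, (2) gives $W(z+y)\le4N^2W(z)$. This part is at most $CW(z)\ln(2/t)$.
- The rest is at most $Ct^{-N}\int_{\{d<t^{2N}\}}d^{-1/2}$. This is at most $C$, because $|\{d<s\}|\le Cs$ for $s\le1$ when $\Omega$ is Lipschitz.

This proves (7).

Now let $w=\pm\delta_hu_\varepsilon$ and $S=\sup w/W<\infty$. We may assume that $S>0$. Fix $\eta\in(0,\frac12]$ with $\Lambda C_1\eta\le\lambda\sigma/4$, and consider a point $z\notin\partial\Omega$ with $w(z)>0$.

If $\eta\,\ell(d(z))\le\ell(|h|)$, then $w(z)/W(z)\le C\ell^{1+\beta}(|h|)$, since $|w|\le C$.

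Otherwise $|h|<1/100$ and $d(z)>2|h|$, by (2). Since $w(z)\ne0$, both $z$ and $z+h$ lie in $\Omega$, and $|\delta_hf(z)|\le4\ell^\beta(|h|)W(z)$. Use identity (4) with $k_r$ replaced by
$$j(y)=\lambda|y|^{-N}\mathbf 1_{\{|h|^{1/2}<|y|<1\}}\le k_\varepsilon(y),\qquad\text{whose mass is }\frac{\lambda\sigma}{2\ell(|h|)}.$$
By (3) for the constant kernel $\lambda$, the first integral in (4) is at most $C|h|^{1/2}\le C\ell^\beta(|h|)$. For the second, use (7) and the inequality
$$w(z+y)-w(z)\le S\big(W(z+y)-W(z)\big)_++SW(z)-w(z),$$
which holds for almost every $y$. Dividing by $W(z)$ and using $1/\ell(d(z))<\eta/\ell(|h|)$, we find
$$\frac{\lambda\sigma}{2\ell(|h|)}\,\frac{w(z)}{W(z)}\le C\ell^\beta(|h|)+\frac{\lambda\sigma}{4\ell(|h|)}\,S+m_\varepsilon\Big(S-\frac{w(z)}{W(z)}\Big).$$

Take a sequence along which $w/W\to S$. One of the two cases occurs infinitely often, and either gives $S\le C\ell^{1+\beta}(|h|)$. This is (6). ∎
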